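# Regular Lagrangians lie over arcs: a short proof of the Giroux–Pardon conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen, Roy and Wang proved that a regular Lagrangian in a Weinstein domain projects to an arc under some Weinstein Lefschetz fibration, with a prescribed Morse function. Their proof uses the Giroux correspondence in all dimensions. We give a direct proof. The fibration is a single holomorphic function: one large peak along the Lagrangian plus small random peaks along the boundary. The transversality it needs follows from a dimension count and the Lovász local lemma.

## 1. Introduction

**Theorem 1.** *Let $(W^{2n},\lambda,\phi)$ be a Weinstein domain. Let $L\subset W$ be a connected regular Lagrangian, closed or with Legendrian boundary, and let $f:L\to[0,1]$ be a Morse function. After a Weinstein homotopy during which $L$ remains Lagrangian with Legendrian boundary, $W$ is the total space of a Weinstein Lefschetz fibration $p:W\to\mathbb D$ such that:*

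1. *$p(L)$ is a smoothly embedded arc $\gamma:[0,1]\to\mathbb D$;*
2. *$\gamma^{-1}\circ p|_L$ is homotopic to $f$ through Morse functions.*

*The arc starts at a critical value, and it ends on $\partial\mathbb D$ if $\partial L\neq\emptyset$. Moreover, $p$ is holomorphic, and the final Liouville form has a strictly plurisubharmonic potential and vanishes on $L$.*

This contains the main theorem of Breen, Roy and Wang [BRW]. They assume that $f$ is "efficient", which forces $L$ to be connected. Since our Liouville form vanishes on $L$, we also recover their statement that $L$ meets regular fibres in regular Lagrangians.

### Previous work

Giroux and Pardon [GP] proved that every Weinstein domain admits a Lefschetz fibration, using Donaldson's quantitative transversality [Do]. They suggested the relative statement [EGL, §2], by analogy with a theorem of Auroux, Muñoz and Presas on Lefschetz pencils [AMP]. The zero section of a cotangent bundle was treated by Johns, by Lee [Le] and by Giroux [Gi].

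To my knowledge, the only proof of the general case is that of [BRW]; the sequel [BRW2] addresses different questions. That proof builds the fibration one handle at a time. It splits each subcritical handle meeting $L$ into three and tracks the vanishing cycles. For the critical handles away from $L$ it uses two deep results of convex hypersurface theory: open books with a given Legendrian on a page [HH], and the Giroux correspondence in all dimensions [BHH].

### What is new

We choose a Stein structure whose potential $\phi$ restricts on $L$ to a Morse function homotopic to $f$, and we set
$$p=A\,\sigma_L+\sum a_{w,j}\,\sigma_{w,j}.$$
Here $\sigma_L$ is concentrated along $L$, where it is almost $e^{k\phi}$, and the $\sigma_{w,j}$ are concentrated at boundary points $w$. Two observations keep the proof short.

* The amplitude $A=e^{(\log k)^2}$ exceeds every power of $k$, so the first term determines $p$ near $L$. It costs only powers of $\log k$ in the other estimates.
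* Transversality of size $k^{-1/4}$ on the boundary is enough. It asks a map from a $(2n-1)$-manifold to a rank $n$ complex bundle to stay away from zero. The local lemma achieves this in one step.

The proof uses no open books, convex hypersurfaces, stabilizations or vanishing cycles. It also needs neither the quantitative Sard theorem nor Donaldson's iteration. No existence theorem for fibrations is quoted, and taking $L=\emptyset$ reproves the existence of Stein Lefschetz fibrations. The deepest input is the Cieliebak–Eliashberg passage from Weinstein to Stein structures, on which [GP] also relies.

Several ideas are borrowed. Sums of peak sections come from [Do]. Sections concentrated along a Lagrangian appear in [DS], [AGM] and [AMP]. The reduction to transversality on the boundary comes from [GP].

## 2. Conventions and quoted results

Weinstein homotopies may have births and deaths of critical points. We write $X$ for the Liouville field. A Morse function on $L$ has $\partial L$, if nonempty, as its regular top level. We write $f\simeq f'$ for homotopy through such functions.

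A *deformation* of $(W,L)$ is a Weinstein homotopy during which $L$ remains Lagrangian with Legendrian boundary. We allow $W$ and $L$ to move by isotopies, since these can be undone by pulling back. A structure is *tangent* to $L$ if $\lambda|_L=0$, or equivalently if $X$ is tangent to $L$. The Lagrangian $L$ is *regular* if a deformation makes the structure tangent to it.

A *potential* is a strictly plurisubharmonic function $\phi$. Its Liouville form is $d^c\phi=-d\phi\circ J$, and $X$ is the gradient of $\phi$ for the associated Kähler metric. Tangency to $L$ then means $d\phi|_{JTL}=0$.

We use two standard constructions.

**Collars.** If $X$ points out along the boundary, a Lyapunov function can be made constant on the boundary by increasing it in a thin collar. We do this without comment.

**Gluing.** Cut a domain tangent to $L$ along a regular level. Suppose we have tangent deformations of the two parts, and contactomorphisms $g_t$ between the two sides of the cut that match the Legendrians, with $g_0=\mathrm{id}$. Then the deformations glue. Multiply the upper form by a large constant, and insert the piece of symplectization between the two contact forms, with the cylinder over the Legendrian. At an end of the homotopy where $g_t=\mathrm{id}$ and the parts already fit, this piece can be shrunk away.

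Such $g_t$ always exist, by Gray's theorem and Legendrian isotopy extension. In particular, a tangent deformation of a sublevel set extends to $W$.

**Definition** ([BRW, §2.3]). A *Weinstein Lefschetz fibration* is a map $p:E\to\mathbb D$, from a compact manifold with corners carrying a Liouville form $\lambda$, with the following properties.

* **(F1)** The boundary of $E$ consists of $\partial_vE=p^{-1}(\partial\mathbb D)$ and the union $\partial_hE$ of the fibre boundaries. The map $p$ is a fibre bundle on each. Rounding the corners gives a Weinstein domain, the *total space*.
* **(F2)** $p$ is a fibration except at finitely many interior critical points, which have distinct values. Near each there are complex coordinates with $p=\mathrm{const}+\sum z_j^2$ and $\lambda=d^c|z|^2$.
* **(F3)** $d\lambda$ is nondegenerate on $\ker dp$, and $\lambda$ makes each regular fibre Weinstein. In some trivialization of $\partial_hE$, the contact form on the fibre boundary is independent of the fibre.

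Lyapunov functions on fibres are not required to be Morse. Indeed, (F2) forces a sphere of Liouville zeros in every fibre close to a singular one.

Besides standard differential topology and complex analysis, we quote the following results.

**(R) Regular Lagrangians** [EGL, Lemma 2.2 and the paragraph before it]. If $L$ is regular, then after a deformation the structure is tangent to $L$ and has a regular level $c$ with two properties. The sublevel set $\{\phi\le c\}$ is the standard cotangent domain of its intersection with $L$, and no critical point above level $c$ lies on $L$.

**(S) Stein structures** [CE, §13.2 and §10.1]; for (S2) see also [CE2, §4]. Let $Q$ be a Weinstein cobordism with one critical point.

* **(S1)** If $Q$ is Stein near $\partial_-Q$, then it is homotopic to a Stein cobordism, relative to a neighbourhood of $\partial_-Q$ and with fixed Morse function.
* **(S2)** If $Q$ is Stein, then every isotropic isotopy of the attaching sphere in $\partial_-Q$ is induced by a path of Morse potentials with one critical point, fixed near $\partial_-Q$.

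Both statements hold up to reparametrizing the target of the function. This changes neither flow lines nor contact structures, and we suppress it.

**(H) Hörmander's estimate** [De, VIII.6]. Let $M$ be a Stein manifold with Kähler form $\omega$, and suppose $i\partial\bar\partial\Phi+\mathrm{Ric}(\omega)\ge\omega$. Then every $\bar\partial$-closed $(0,1)$-form $\beta\in L^2(e^{-\Phi})$ equals $\bar\partial v$ for some $v$ with $\int|v|^2e^{-\Phi}\le\int|\beta|^2e^{-\Phi}$.

**(LL) The local lemma** [EL], [AS, Corollary 5.1.2]. Consider finitely many events of probability at most $q$. Suppose each is mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.

## 3. A Stein structure tangent to $L$

**Lemma 2.** *After a deformation, $W$ is a Stein domain whose Morse potential $\phi$ is tangent to $L$ and satisfies $\phi|_L\simeq f$.*

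*Proof.* Apply (R). The part of $L$ above level $c$ is a collar, so we may identify the part below with $L$. Shift $f$ so that it is negative in the interior and zero on $\partial L$. Write $y$ for the fibre coordinate of $T^*L$. For small $\varepsilon>0$, the standard cotangent domain is $\{\psi\le0\}$ with the form $\lambda_f$, where
$$\psi=\tfrac12|y|^2+\varepsilon f,\qquad \lambda_f=y\,dx-\varepsilon\,d\langle y,\nabla f\rangle .$$
Its Liouville field is $\nabla\psi+O(\varepsilon|y|)$, and $|y|\le|\nabla\psi|$. Hence a generic path of functions $f$ gives a tangent deformation, and we may use the prescribed $f$.

Identify a neighbourhood of the zero section with a complexification of $L$, so that $J\partial_{y_j}=\partial_{x_j}$ along $L$ in orthonormal frames. Then
$$d^c\psi-\lambda_f=\alpha+\varepsilon\beta,$$
with fixed forms $\alpha=O(|y|^2)$ and $\beta=O(|y|)$. On our domain $|y|=O(\sqrt\varepsilon)$. So this difference is $O(\sqrt\varepsilon\,|y|)$ and its differential is $O(\sqrt\varepsilon)$.

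It follows that $\psi$ is a potential. Also, every form on the segment from $\lambda_f$ to $d^c\psi$ vanishes on $L$ and has Liouville field $\nabla\psi+O(\sqrt\varepsilon\,|\nabla\psi|)$. This deformation makes the cotangent domain Stein.

Give the remaining critical points distinct values, and treat them in order. Suppose the structure is Stein slightly beyond a sublevel set $W^-$. Let $Q$ be the cobordism above $W^-$ that contains the next critical point. Its attaching sphere $S_0$ misses $\Lambda=L\cap\partial_-Q$.

Apply (S1), which moves the sphere through an isotropic isotopy $S_t$, $t\in[0,1]$. Then use (S2) to run this isotopy backwards, so that $S_{2-t}=S_t$. Choose a contact isotopy $g_t$ of $\partial_-Q$ with $g_t(S_0)=S_t$, $g_0=\mathrm{id}$ and $g_{2-t}=g_t$.

The Legendrian $g_t(\Lambda)$ misses $S_t$, so its Liouville flow-out is a Lagrangian cylinder across $Q$. Glue $Q$ to $W^-$ by $g_t$. Since $g_2=\mathrm{id}$, this deformation makes $W^-\cup Q$ Stein. It creates no critical points on $L$. Extend it to $W$ and continue. ∎

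**Lemma 3.** *Let $\phi$ be a potential tangent to $L$. Let $g$ be an embedding of $L$ and $h$ a function on $L$, with $(g,h)$ $C^\infty$-close to $(\mathrm{incl},\phi|_L)$. Then there is a potential $\phi'$, $C^\infty$-close to $\phi$ and tangent to $g(L)$, with $\phi'\circ g=h$.*

*Proof.* The submanifold $g(L)$ is totally real, so nearby points have the form $\exp_x\nu$ with $x\in g(L)$ and $\nu\in JT_xg(L)$. Take a cutoff $\chi$ equal to $1$ near $g(L)$, and put
$$\phi'=\phi+\chi\cdot\big(h(g^{-1}x)-\phi(x)-d\phi_x(\nu)\big).\qquad∎$$

We use Lemma 3 only away from $\partial W$. If $\phi$ is Morse, the same formula along a short path to $(g,h)$ gives a deformation of any regular sublevel set.

## 4. The holomorphic function

**Proposition 4.** *After a further deformation, $W$ is a Stein domain $V=\{\phi\le0\}$ as in Lemma 2 that carries a holomorphic function $p$ with the following properties. Here $\xi$ is the contact structure of $\partial V$.*

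* **(a)** *$dp|_\xi\ne0$ on $\partial V\cap\{|p|\le1\}$.*
* **(b)** *$d|p|(X)>0$ on $V\cap\{|p|\ge1\}$.*
* **(c)** *$p|_L=\Gamma\circ\phi|_L$ for a smooth curve $\Gamma:\mathbb R\to\mathbb C$ with $|\Gamma|'>0$ and $|\Gamma(0)|>1$.*
* **(d)** *The critical points of $p$ have distinct values. Near each there are holomorphic coordinates with $p=\mathrm{const}+\sum z_j^2$ and $(d^c|z|^2)|_L=0$.*

The proof occupies this section. After an affine change of $\phi$, assume that $\phi=3$ on $\partial W$ and that all critical values are below $-1$. By Lemma 3, assume that on $\{\phi\le2\}$ both $L$ and $\phi|_L$ are real analytic, and that $\phi|_L$ has distinct critical values. Put
$$M=\{\phi<2\},\qquad V=\{\phi\le0\},\qquad \Sigma=\partial V .$$
The backward Liouville flow deforms $W$ to $V$.

Let $k$ be large, and set
$$\ell=(\log k)^2,\qquad A=e^{\ell},\qquad \eta=k^{-1/4}.$$
Constants $C,c>0$ do not depend on $k$, nor on the points and coefficients chosen below. A quantity is *negligible* if it is $O(k^{-m})$ for every $m$. For functions and maps we ask the same of each derivative. Both $1/A$ and $Ae^{-c\ell^2}$ are negligible.

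We prove (a) and (b) with threshold $\eta$ in place of $1$, and divide $p$ by $\eta$ at the end.

### Step 1. Peaks

Let $Z$ be either $L$ or a point $w\in\Sigma$. On a neighbourhood of $Z$ of fixed size there is a holomorphic function $u_Z$ with
$$c\,\mathrm{dist}(\cdot,Z)^2\le\phi-\operatorname{Re}u_Z\le C\,\mathrm{dist}(\cdot,Z)^2.\tag{1}$$

For $Z=w$, take coordinates $z$ centred at $w$, translated from a finite atlas. Let $u_w=2\sum\phi_{z_i}(w)z_i+\sum\phi_{z_iz_j}(w)z_iz_j$. Then $\phi-\operatorname{Re}u_w$ is the Levi form plus $O(|z|^3)$.

For $Z=L$, let $u_L$ be the holomorphic extension of $\phi|_L$. Both $d\phi$ and $d\operatorname{Re}u_L$ vanish on $JTL$, so $\phi-\operatorname{Re}u_L$ and its differential vanish along $L$. This function is strictly plurisubharmonic, so its Hessian is positive on $JTL$. This gives (1).

Put $r_Z=\sqrt k\,\mathrm{dist}(\cdot,Z)$ and $D=\nabla-2k\,\partial\phi$, where $\nabla$ is the Levi-Civita connection. Then $De^{ku_Z}=k\theta_Ze^{ku_Z}$, where $\theta_Z=-2\partial(\phi-\operatorname{Re}u_Z)$ vanishes at the points of $Z$. Hence, for $m\le2$,
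$$e^{k\phi-Cr_Z^2}\le|e^{ku_Z}|\le e^{k\phi-cr_Z^2},\qquad |D^me^{ku_Z}|\le Ck^{m/2}(1+r_Z)^m|e^{ku_Z}|.\tag{2}$$

Take cutoffs $\chi_Z$, independent of $k$ and equal to $1$ near $Z$. Consider the functions
$$\chi_Le^{ku_L},\qquad \chi_we^{ku_w},\qquad \chi_w\sqrt k\,z_je^{ku_w}\quad(1\le j\le n).$$
By (1), $\bar\partial$ of each is $O(e^{k\phi-ck})$, together with its derivatives. Apply (H) on $M$ with $\Phi=2k\phi$ to correct them to holomorphic functions $\sigma_L$, $\sigma_{w,0}$ and $\sigma_{w,j}$.

On $\{\phi\le1\}$, the corrections and their first two derivatives are $O(e^{k\phi-ck})$. This follows from elliptic estimates on balls of radius $1/k$, on which $e^{k\phi}$ varies by a bounded factor. In particular,
$$|D^m\sigma_{w,j}|\le Ck^{m/2}e^{k\phi-cr_w^2}\qquad\text{on }\{\phi\le1\},\ m\le2.\tag{3}$$

### Step 2. The function, and property (b)

Let $P\subset\Sigma$ be a maximal $k^{-1/2}$-separated set. For coefficients $a_{w,j}$ in the unit disc, define
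$$p=A\sigma_L+\sum_{w\in P}\sum_{j=0}^na_{w,j}\,\sigma_{w,j}.$$
Write $p=A\chi_Le^{ku_L}+s$. Summing the Gaussians in (3), and using $A=e^{o(k)}$, gives
$$|D^ms|\le Ck^{m/2}e^{k\phi}\ \text{ on }\{\phi\le1\},\qquad |s|\le Ce^{k\phi-ck}\ \text{ on }\{\phi\le-1\}.\tag{4}$$

We claim that
$$|D^mp|\le C(\ell\sqrt k)^m(1+|p|)\qquad\text{on }\{\phi\le1/k\},\ m=1,2.\tag{5}$$
Where $r_L\le\ell$, this follows from (2) and (4), because $|Ae^{ku_L}|\le|p|+C$. Where $r_L\ge\ell$, the term $A\chi_Le^{ku_L}$ is negligible, and (4) suffices.

Now consider a point with $\phi\le1/k$ and $|p|\ge\eta$. Since $|p|\le2Ae^{k\phi}$, we have $\phi=o(1)$ there, and so $|d\phi|\ge c$. By (5),
$$k^{-1}d\log|p|=d\phi+\operatorname{Re}\frac{Dp}{kp}=d\phi+O(\ell k^{-1/4}).\tag{6}$$
Thus (b) holds for every choice of coefficients.

### Step 3. The choice of coefficients, and property (a)

Define on $\Sigma$ the function
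$$N=|p|+k^{-1/2}\big|dp|_\xi\big|.$$
We find coefficients for which $N>\eta$ everywhere, which implies (a).

On $\xi$ we have $dp=Dp$. On $T\Sigma$ the form $\partial\phi$ is imaginary, so $D$ is a metric connection along $\Sigma$. By (5), along any unit speed curve in $\Sigma$ we have, almost everywhere,
$$|N'|\le|Dp|+k^{-1/2}\big(|D^2p|+C|Dp|\big)\le C\ell^2\sqrt k\,(1+N).\tag{7}$$

Put $\delta=\eta^{1+1/(2n)}$, and let $Y\subset\Sigma$ be a maximal $\delta k^{-1/2}$-separated set. For $y\in Y$, let $N_y$ be the value of $N(y)$ after deleting from $p$ the terms $a_{w,j}\sigma_{w,j}$ with $r_w(y)>\ell$. By (3), $N_y-N(y)$ is negligible. Call $y$ *bad* if $N_y\le2\eta$.

Suppose $N\le\eta$ at some point. Since $\ell^2\delta=o(\eta)$, (7) shows that the nearest point of $Y$ is bad. So it suffices to find coefficients with no bad point. Choose the $a_{w,j}$ independently and uniformly in the unit disc.

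*Probability.* Given $y$, pick $w\in P$ with $r_w(y)\le1$. Condition on all coefficients except $a=(a_{w,0},\dots,a_{w,n})$, and put $b=a_{w,0}+\sqrt k\sum_{j\ge1}a_{w,j}z_j$. Up to a negligible linear map, the contribution of $a$ to $(p,k^{-1/2}Dp)$ at $y$ is
$$a\longmapsto e^{ku_w}\Big(b,\ \sum_{j\ge1}a_{w,j}\,dz_j+b\sqrt k\,\theta_w\Big).$$
At $y$, the quantities $e^{\pm ku_w}$, $\sqrt k\,z$ and $\sqrt k\,\theta_w$ are bounded. So this is an isomorphism of complex $(n+1)$-spaces, bounded and with bounded inverse. Restricting the covector to $\xi_y$ gives a random point of $\mathbb C\oplus\xi_y^*\cong\mathbb C^n$ with bounded density. Hence
$$\Pr(y\text{ is bad})\le C\eta^{2n}.$$

*Dependence.* Whether $y$ is bad depends only on the coefficients with $r_w(y)\le\ell$. So this event is mutually independent of those at distance more than $2\ell k^{-1/2}$ from $y$. Since $\dim\Sigma=2n-1$, at most $C(\ell/\delta)^{2n-1}$ points of $Y$ lie within that distance.

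The product of these two bounds is $C\ell^{2n-1}\eta^{1/(2n)}$, which tends to $0$. By (LL), some choice of coefficients has no bad point. Fix one.

Finally, embed $M$ holomorphically in an affine space and add to $p$ a generic linear function. By Sard's theorem, the critical points of $p$ in $\{\phi\le1\}$ become nondegenerate. Their values become distinct because linear functions separate points. We take the addition so small that $N>\eta$ and (4)–(6) persist, and we absorb it into $s$.

### Step 4. Moving $L$ over an arc, and properties (c) and (d)

Write $u=u_L$. Let $x_i$ be the critical points of $\phi|_L$. By tangency they are critical for $\phi$, so they lie in $\{\phi<-1\}$. Let $U$ be the tube $\{r_L<1,\ \phi<1\}$.

By (2) and (4), we have $|s|\le C|e^{ku}|$ on $U$, and also on small balls of fixed radius about the $x_i$. On these sets
$$p=Ae^{k(u+v)},\qquad v=k^{-1}\log\big(1+A^{-1}se^{-ku}\big),$$
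and $v$ is holomorphic with $|v|\le C/A$. By Cauchy's estimates, $v$ is negligible on $\{r_L<\frac12,\ \phi<\frac34\}$ and on smaller fixed balls.

Near $x_i$, choose holomorphic coordinates with $u=\phi(x_i)+z^Tz$. Taylor's formula at the nearby critical point $z_0$ of $u+v$ gives
$$u+v=\phi(x_i)+\epsilon_i+(z-z_0)^TH(z)(z-z_0),$$
where $H$ is symmetric and holomorphic, and $\epsilon_i$, $z_0$ and $H-I$ are negligible. Let $g_i$ be the inverse of $z\mapsto H(z)^{1/2}(z-z_0)$. It is holomorphic on a fixed ball and negligibly close to the identity, and
$$(u+v)\circ g_i=u+\epsilon_i .$$

Choose fixed bump functions $\beta_i$ with disjoint supports in $(-\infty,0)$, equal to $1$ near $\phi(x_i)$. Put $\rho(t)=t+\sum\epsilon_i\beta_i(t)$. Use cutoffs to extend the germs $g_i|_L$ to a map $g$ on $L\cap\{\phi\le\frac12\}$ that is negligibly close to the inclusion.

The error $(u+v)\circ g-\rho\circ\phi$ is negligible, and it vanishes on fixed neighbourhoods of the $x_i$. Outside these neighbourhoods, $u+v$ is a holomorphic submersion with $|d(u+v)|\ge c$. There, move $g(x)$ along the lift, orthogonal to the fibres of $u+v$, of the segment from $(u+v)(g(x))$ to $\rho(\phi(x))$. This negligible change removes the error. We obtain an embedding $g$ with
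$$p\circ g=Ae^{k\rho(\phi)} .$$

Apply Lemma 3 to $g$ and $h=\phi|_L$, with a cutoff supported in $\{r_L<1\}$. Its derivatives can be bounded by powers of $k$, so $\phi'-\phi$ is negligible. Replace $(\phi,L,p)$ by $(\phi',g(L),p/\eta)$. We check the four properties.

* **(a)** Outside $U$ nothing has changed. On $U\cap\{\phi'=0\}$ the function $\phi$ takes negligible values, so $|p|\ge cA>\eta$.
* **(b)** The new domain lies in $\{\phi\le1/k\}$ and $X$ has changed negligibly, so (6) still applies.
* **(c)** Take $\Gamma=\eta^{-1}Ae^{k\rho}$, and note that $\operatorname{Re}\rho'>0$.
* **(d)** At a critical point off $g(L)$, use the holomorphic Morse lemma. By (c), a critical point on $g(L)$ is one of the $g(x_i)$. There $p\circ g_i$ is a constant multiple of $e^{ku}$, which is real on $L$. The real analytic Morse lemma gives holomorphic coordinates with $g(L)=\mathbb R^n$ and $p/\eta=\mathrm{const}+\sum\kappa_j\zeta_j^2$, where $\kappa_j\in\mathbb C^*$. In the coordinates $z_j=\sqrt{\kappa_j}\,\zeta_j$ the Lagrangian is a product of real lines through $0$, so $d^c|z|^2$ vanishes on it.

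This proves Proposition 4. ∎

## 5. Proof of Theorem 1

Take $(V,\phi,L,p)$ from Proposition 4, and set $E=V\cap\{|p|\le1\}$.

**The fibration.** By (a), $p|_{\partial V}$ is a submersion along $\partial_hE=E\cap\partial V$. By (b), $p$ has no critical point with $|p|\ge1$. So $E$ is a manifold with corners, and by Ehresmann's theorem $p:E\to\mathbb D$ is a fibration apart from the critical points in (d).

Each $\ker dp$ is complex, hence symplectic. On each regular fibre, $\phi$ restricts to a potential having the boundary as a regular level. So the fibres are Weinstein.

**The total space.** By (b), $X$ points out of both faces of $E$ and has no zero in $V\setminus E$. Round the corners transversally to $X$. Shrinking $V$ along flow lines onto the rounded $E$ is a deformation, since $X$ is tangent to $L$.

**The arc.** By (c), $L\cap E=L\cap\{\phi\le t_0\}$, where $|\Gamma(t_0)|=1$ and $t_0<0$. This set misses $\partial_hE$. By (b), its interior contains all critical points of $\phi|_L$. So it is $L$ minus a collar, or all of $L$ if $L$ is closed.

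The curve $\Gamma$ is embedded because $|\Gamma|'>0$. Let $\gamma$ be its restriction to the interval $\phi(L\cap E)$, reparametrized affinely by $[0,1]$. Then $\gamma^{-1}\circ p|_L\simeq\phi|_L\simeq f$. The arc starts at the critical value of $p$ given by the minimum of $\phi|_L$. If $\partial L\ne\emptyset$, it ends at $\Gamma(t_0)\in\partial\mathbb D$.

It remains to normalize $\lambda$ as (F2) and (F3) require. Neither normalization changes $p$ or $L$.

**The contact form on fibre boundaries.** Gray's theorem along the radii of $\mathbb D$ gives a trivialization $\partial_hE=B\times\mathbb D$ with constant contact structure $\ker\alpha$ on $B$. Extend the projection to $B$ along the fibrewise Liouville flow, obtaining a map $\pi$ on a collar of $\partial_hE$. On the fibres $\lambda=e^h\pi^*\alpha$ for some function $h$. Scale $\alpha$ so that $h>0$.

For large $K$, deform $\phi$ through convex reparametrizations to $\psi=e^{K\phi}/K$. This only rescales the total and fibrewise Liouville fields. Then shrink $E$ so that its horizontal boundary is $\{\phi+h/K=0\}$. This hypersurface is $C^1$-close to the old one, so all the transversality above persists. On each new fibre boundary,
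$$d^c\psi=e^{K\phi}\lambda=\pi^*\alpha .$$

**The form at critical points.** In a small ball with coordinates as in (d), replace $\psi$ by the regularized maximum
$$\psi_1=\widetilde{\max}\big(\psi+\varepsilon\chi(|z|)\log|z|,\ |z|^2-R\big).$$
Here $\chi$ is a cutoff equal to $1$ near $0$, $\varepsilon$ is small and $R$ is large. The function $\psi_1$ is a potential. It equals $\psi$ near the edge of the ball and $|z|^2-R$ near the centre. At each point $d^c\psi_1$ is a combination of $d^c\psi$ and $d^c|z|^2$, so it vanishes on $L$. Thus the segment $\psi_t$ from $\psi$ to $\psi_1$ consists of potentials tangent to $L$, and $\psi_1$ satisfies (F2).

**Genericity.** We finish by making this segment a Weinstein homotopy. First make $\psi_1$ Morse by small changes away from the centres and from $\partial E$, keeping it tangent to $L$:

1. Make $\psi_1|_L$ Morse, using Lemma 3.
2. Add a small cut-off multiple of $\mathrm{dist}(\cdot,L)^2$. The Hessian at a critical point on $L$ is block diagonal for $TL\oplus JTL$, so these points become nondegenerate.
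3. Perturb away from $L$.

Next perturb the segment, relative to its ends and to a neighbourhood of $\partial E$, to a path of potentials $\psi_t'$ with only birth–death degenerations. Moser's argument gives diffeomorphisms $m_t$ with $m_t^*dd^c\psi_t'=dd^c\psi_t$. They are the identity near $\partial E$ and for $t=0,1$. So $m_t(L)$ is Lagrangian for $\psi'_t$, and we have the required deformation.

Now (F1)–(F3) hold, $p$ is holomorphic, and the Liouville form $d^c\psi_1$ vanishes on $L$. This proves Theorem 1. ∎
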